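# Dynamical localization on the whole spectrum for the random anisotropic XY chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman and Stolz proved stretched-exponential dynamical localization, away from zero energy, for the one-particle Hamiltonian of the anisotropic XY chain in a bounded i.i.d. field. Under the same hypotheses we treat the whole spectrum. The sign of one Lyapunov exponent selects one of three behaviours: exponential localization; exponential localization except for tunnelling between the two ends; or power-law decay, which we determine up to logarithms. This gives a necessary and sufficient condition for the exponential zero-velocity Lieb–Robinson bound.

## 1. Introduction

Fix $\gamma\in(0,1)\cup(1,\infty)$. Let $(\nu_x)_{x\in\mathbb Z}$ be i.i.d. with a compactly supported law $\rho$ that is not a point mass. On $\ell^2(\mathbb Z;\mathbb C^2)$ let
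$$(M\psi)(x)=\nu_x\sigma^z\psi(x)-S\psi(x+1)-S^t\psi(x-1),\qquad S=\begin{pmatrix}1&\gamma\\-\gamma&-1\end{pmatrix}.$$
Let $M_L$ be the restriction to $[1,L]$, and let $P_j\psi=\psi(j)$. Define
$$Q_L(j,k;I)=\sup_{|f|\le 1_I}\|P_jf(M_L)P_k^*\|,\qquad U_L(j,k;t)=\sup_{|t'|\le t}\|P_je^{-it'M_L}P_k^*\|.$$
We omit the last argument when $I=\mathbb R$ or $t=\infty$. Thus $U_L\le Q_L\le1$.

### Previous results

Chapman and Stolz [CS] proved $\mathbb E Q_L(j,k;I)\le Ce^{-c|j-k|^\zeta}$ for $\zeta<1$ and compact $I\not\ni0$. They asked whether zero energy can be included when it does not lie in a spectral gap. Elgart, Shamis and Sodin [ESS] cover the whole spectrum, but need large disorder and a regular law.

The closest results for related models are the following.

- For singular laws, exponential dynamical localization is known for the scalar Anderson model [JZ, GZ]. Macera and Sodin [MS] proved it almost surely on strips, under an irreducibility hypothesis that fails here.
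- For chiral strips with Hölder continuous disorder, Shapiro [Sh] proved infinite-volume localization at zero energy when no Lyapunov exponent vanishes there.
- For critical hopping and SSH chains, the singularities of the density of states and of the Lyapunov exponent are known [KV, DSS].
- Marković and Schulz-Baldes [MSB] proved a logarithmic lower bound on transport in the critical random hopping model, with volume and time coupled.

### New results

Let
$$A_x=\frac1{1+\gamma}\begin{pmatrix}\nu_x&\gamma^2-1\\1&0\end{pmatrix},\qquad \lambda=\lim_{n\to\infty}\frac1n\mathbb E\log\|A_n\cdots A_1\|.$$
Constants $c,C>0$ depend only on $\gamma$, $\rho$ and any indicated subscripts.

**Theorem 1.** Let $1\le j<k\le L$ and $r=k-j$.

**(a)** If $\lambda>0$, then $\mathbb EQ_L(j,k)\le Ce^{-cr}$.

**(b)** If $\lambda<0$, then $\mathbb EQ_L(j,k)\le C(e^{-cr}+e^{-c(L-r)})$. The second term cannot be dropped, since $\liminf_{L\to\infty}\mathbb EU_L(1,L)>0$.

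**(c)** If $\lambda=0$, put
$$w=\frac1{r\sqrt{\min(r,j)\,\min(r,L+1-k)}}.$$
Then, for $r\ge C$,
$$w(\log r)^{-C}\le \mathbb E\big[U_L(j,k;e^{2\sqrt r})^2\big]\le\mathbb EQ_L(j,k)\le Cw(\log r)^6 .$$
Moreover, $\mathbb EU_L\big(j,k;\exp(c_N\sqrt{r/\log r})\big)\le C_Nr^{-N}$ for every $N$ and $r\ge2$.

**(d)** In all cases, $\mathbb EQ_L(j,k;\{|E|\ge\delta\})\le C_\delta e^{-c_\delta r}$ for every $\delta>0$.

The bounds also hold on $\mathbb Z$, with $e^{-c(L-r)}$ deleted and $w=r^{-2}$.

Part (d) is the theorem of [CS] with $\zeta=1$, and parts (a)–(c) settle their question. All three cases occur. Indeed, if $0\notin\operatorname{supp}\rho$ and the field is multiplied by a coupling constant, then $\lambda$ is continuous in the coupling [FK], negative for weak fields and positive for strong ones.

**Corollary 2.** Let $\tau_t$ be the Heisenberg dynamics of
$$\sum_{x<L}\big[(1+\gamma)\sigma^x_x\sigma^x_{x+1}+(1-\gamma)\sigma^y_x\sigma^y_{x+1}\big]+\sum_{x\le L}\nu_x\sigma^z_x .$$
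The bound
$$\mathbb E\sup_t\|[\tau_t(O),O']\|\le C\|O\|\|O'\|e^{-c(k-j)}$$
holds for all $j<k\le L$, all $O$ supported at $j$ and all $O'$ supported in $[k,L]$ if and only if $\lambda>0$.

**Corollary 3.** If $\lambda=0$, then $\sum_k|k|^s\,\mathbb E[U_{\mathbb Z}(0,k;t)^2]$ is bounded in $t$ for $0<s<1$. For $s>1$ it equals $(\log t)^{2s-2+o(1)}$ as $t\to\infty$.

The tunnelling in (b) comes from Kitaev's Majorana edge modes [K]. The exponents in (c) agree with the non-rigorous infinite-randomness picture of Fisher [F] and with the Sinai-type transport predicted in [BAK]. The powers of the logarithms are not claimed to be optimal.

Section 3 reduces localization to a fixed-energy expansion estimate, with no Wegner estimate. Section 4 proves that estimate with explicit dependence on $E\to0$. Sections 5–7 treat the remaining small energies using the zero-energy Green function.

## 2. Preliminaries

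### Transfer matrices

Put $\alpha=1+\gamma$, $\beta=1-\gamma$, $q=\beta/\alpha$ and $\lambda_0=-\log|q|>0$. For any sequence of matrices we write $A_{x,y}=A_y\cdots A_{x+1}$. Fix a deterministic $E_*\ge\|M\|$.

Conjugation by $2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ at each site turns $M$ into
$$(u,v)\mapsto(D^tv,Du),\qquad (Du)(x)=\nu_xu(x)-\alpha u(x+1)-\beta u(x-1).$$
Reflecting the lattice and exchanging $u$ with $v$ preserves the law of $M$. We call this symmetry *reflection*.

Set $\mathbf u_x=(\alpha u(x+1),u(x))$, $\mathbf v_x=(\beta v(x+1),v(x))$ and $\Psi_x=(\mathbf u_x,\mathbf v_x)$. The equation $M\psi=E\psi$ reads $\Psi_x=T_x(E)\Psi_{x-1}$, where
$$T_x(E)=\begin{pmatrix}I&-E\mathsf N\\-E\mathsf N&I\end{pmatrix}\begin{pmatrix}A_x&0\\0&q^{-1}A_x\end{pmatrix},\qquad \mathsf N=e_1e_2^t .$$
These matrices preserve the symplectic form $\omega(\Psi,\Psi')=\det(\mathbf u,\mathbf v')+\det(\mathbf v,\mathbf u')$, whose matrix is orthogonal. Their nonnegative Lyapunov exponents are $\gamma_1(E)\ge\gamma_2(E)$, and $\gamma_1(0)=\lambda_0+\lambda$.

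Let $W\subset\wedge^2\mathbb R^4$ be the five-dimensional span of the bivectors of Lagrangian planes. It consists of the antisymmetric matrices
$$\xi=(a,X,b):=\begin{pmatrix}a\mathsf J&X\\-X&b\mathsf J\end{pmatrix},\qquad X=X^t,\quad \mathsf J=\mathsf N-\mathsf N^t.$$
Write $\widehat T\xi=T\xi T^t$. The norm of $\widehat T$ on $W$ is the product of the two largest singular values of $T$, so $\|\widehat T\|\ge\|T\|$. With $\Pi=e_1e_1^t$ and $Y=q^{-1}A_xXA_x^t$, multiplication gives
$$\widehat T_x(E)(a,X,b)=\big(qa+EY_{22},\ Y+(Eq^{-1}b-Eqa-E^2Y_{22})\Pi,\ q^{-1}b-EY_{22}\big).\tag{1}$$

### Quoted results

Let $g_x$ be i.i.d. real matrices of size at least two, bounded together with their inverses.

**(R1)** (Furstenberg–Kifer [FK].) If the top exponent on every nonzero invariant subspace is at least $\Lambda$, then
$$\liminf_n\ \inf_{\|\xi\|=1}n^{-1}\mathbb E\log\|g_{0,n}\xi\|\ge\Lambda .$$

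For the next two facts, assume that the law is strongly irreducible and proximal, with top exponent $\Lambda$.

**(R2)** ([BL]; [BQ, Ch. 14], applied to the law and its transpose.) The top exponent is simple. Uniformly in unit vectors $\xi,\xi'$,
$$\mathbb P\big(|\langle\xi',g_{0,n}\xi\rangle|\le e^{-h}\|g_{0,n}\|\big)\le Ce^{-ch}\quad(0\le h\le n),$$
$$\mathbb P\big(\|g_{0,n}\xi\|\le e^{-h}\|g_{0,n}\|\big)\le Ce^{-ch}\quad(h\ge0).$$

**(R3)** ([LP]; [BL, Ch. V]; [BQ].) There is a bounded function $\varphi$ on projective space such that, for unit $\xi$,
$$m_n=\log\|g_{0,n}\xi\|-n\Lambda+\varphi(g_{0,n}\xi)-\varphi(\xi)$$
is a martingale with bounded increments. Uniformly in $\xi$, we have $\mathbb Em_n^2/n\to\varsigma^2>0$, and $m_n$ satisfies Donsker's invariance principle.

**(R4)** ([CS, §6.2].) For $E\ne0$, the matrices $T_x(E)$ generate a Zariski-dense subgroup of the symplectic group, and $\gamma_1(E)>\gamma_2(E)>0$. Hence $\widehat T_x(E)$ is strongly irreducible and proximal on $W$, with top exponent $\gamma_1+\gamma_2$.

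Two distinct values of $A_x$ differ by a left factor $I+t\mathsf N$ with $t\neq0$, and $A_xe_1$ is not parallel to $e_1$. So the Zariski closure of the group they generate contains $SL_2(\mathbb R)$. By Furstenberg's theorem, (R2) and (R3) apply to $A_x$ and to its action $X\mapsto A_xXA_x^t$ on symmetric matrices.

Put $\Phi(x,y)=\log\|A_{x,y}\|$. Combining (R2), (R3), Azuma's inequality and $|\Phi(0,n)|\le Cn$ gives
$$|\mathbb E\Phi(0,n)-n\lambda|\le C,\qquad \mathbb P(|\Phi(0,n)-n\lambda|\ge t)\le Ce^{-ct^2/n},\qquad \frac{\operatorname{Var}\Phi(0,n)}n\to\varsigma^2.\tag{2}$$

## 3. From expansion to localization

For $0\ne\xi\in W$ define, using the Hilbert–Schmidt norm,
$$Z_{x,y}(\xi)=\log\frac{\|\widehat T_{x,y}\xi\|}{\|\xi\|\,\|T_{x,y}\|_{HS}},\qquad R_n(E,s)=\sup_\xi\mathbb Ee^{-sZ_{0,n}(\xi)}.$$
We have $|Z_{0,n}|\le Cn$ for $n\ge1$, and
$$Z_{x,z}(\xi)\ge Z_{x,y}(\xi)+Z_{y,z}(\widehat T_{x,y}\xi).$$
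Hence $R_n$ is submultiplicative. If $\xi$ is the bivector of a Lagrangian plane $F$, comparing areas gives
$$\|T_{x,y}z\|\ge e^{Z_{x,y}(\xi)}\|z\|\qquad(z\in F).\tag{3}$$

**Proposition 4.** Let $I\subset[-E_*,E_*]$ be a closed interval, $0<s\le1$, $K\ge1$, $m\in\mathbb N$ and $0<\kappa\le1/m$. Suppose that $R_n(E,s)\le Ke^{-2\kappa n}$ for all $E\in I$ and $n\in m\mathbb N$. Then
$$\mathbb EQ_L(j,k;I)\le CK\kappa^{-1}re^{-\kappa r/3}.$$

*Proof.* We may assume $r\ge3m$. Choose $C_0$ with $\|T_x(E)\|\le e^{C_0}$ for $|E|\le E_*$, and put
$$\ell=m\lfloor r/(3m)\rfloor,\qquad N=\ell\lceil(C_0+1)/\kappa\rceil,\qquad i=\max(0,j-N).$$
Let $F_0=\operatorname{span}(e_1,e_3)$ be the Dirichlet plane. It is Lagrangian, with bivector $\xi_0$. Call $E\in I$ *left-bad* if
$$Z_{j,j+\ell}(\widehat T_{i,j}\xi_0)\le\kappa\ell,\qquad\text{or if}\quad i>0\ \text{ and }\ Z_{i,j}(\xi_0)\le\kappa N.$$
By Markov's inequality, a fixed $E$ is left-bad with probability at most $2Ke^{-\kappa\ell}$. Both conditions are polynomial inequalities in $E$ of degree $O(N)$. So the left-bad set is a union of at most $CN$ closed intervals. It depends only on the $\nu_x$ with $x\le j+\ell$.

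Define the *right-bad* set at $k$ by reflection. The two sets are independent. As in [MS], if they meet, then an endpoint of one lies in the other. Hence they are disjoint except with probability $CNKe^{-\kappa\ell}$.

Let $\psi$ be a real eigenfunction whose eigenvalue lies in $I$ and is not left-bad. Write $\Psi_j=z+z'$, with $z\in F=T_{i,j}F_0$ and $z'\perp F$. If $i=0$, then $z'=0$. Otherwise, since $F$ is Lagrangian, (3) gives
$$\|z'\|=\max_{y\in F,\ \|y\|=1}|\omega(y,\Psi_j)|=\max_y|\omega(T_{i,j}^{-1}y,\Psi_i)|\le e^{-\kappa N}\|\Psi_i\|.$$
Also by (3), $\|z\|\le e^{-\kappa\ell}(\|\Psi_{j+\ell}\|+e^{C_0\ell}\|z'\|)$. Therefore
$$\|\psi(j)\|\le e^{-\kappa\ell}\big(\|\Psi_{j+\ell}\|+2\|\Psi_i\|\big).$$

Over an orthonormal eigenbasis, $\sum_\psi\|\Psi_x\|^2\le C$ for each $x$. By Cauchy–Schwarz, the eigenvalues that are not left-bad contribute at most $Ce^{-\kappa\ell}$ to $\sum_\psi\|\psi(j)\|\|\psi(k)\|$. The same holds for those that are not right-bad. Thus $Q_L(j,k;I)\le Ce^{-\kappa\ell}$ when the bad sets are disjoint. Otherwise we use $Q_L\le1$. ∎

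## 4. Expansion estimates

### 4.1 Nonzero energy, and the case $\lambda\neq0$

Let $g_x(E)$ be invertible maps of $W$ that are continuous in $(\nu_x,E)$. Suppose that at $E=E_1$ they satisfy the hypothesis of (R1) with some $\Lambda>\gamma_1(E_1)$. Then there is an $m$ such that
$$\mathbb E\log\big(\|g_{0,m}\xi\|/\|T_{0,m}\|_{HS}\big)\ge1$$
for all unit $\xi$ and all $E$ near $E_1$. The logarithm is bounded. Taylor expansion and submultiplicativity therefore give, for a small $s>0$ and $E$ near $E_1$,
$$\sup_{\|\xi\|=1}\mathbb E\big(\|T_{0,n}\|_{HS}/\|g_{0,n}\xi\|\big)^s\le e^{-sn/(2m)}\qquad(n\in m\mathbb N).\tag{4}$$
By (R4), this applies to $g_x=\widehat T_x$ at every $E_1\ne0$. Proposition 4 and compactness prove **Theorem 1(d)**.

At $E=0$ the representation (1) is a direct sum, and the argument fails. We rescale so that the limit does not split, in the spirit of Ribet's lemma [R].

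**Proposition 5.** If $\lambda\ne0$, there is $c_1>0$ such that
$$\mathbb EQ_L(j,k;\{|E|\ge\delta\})\le C\delta^{-2}e^{-c_1r}\qquad(0<\delta\le1).$$

*Proof.* Put $\Delta_+(a,X,b)=(a,EX,b)$ and $\Delta_-(a,X,b)=(a,EX,E^2b)$. By (1), the maps $g^\pm_x=\Delta_\pm^{-1}\widehat T_x\Delta_\pm$ are polynomial in $E$. At $E=0$,
$$g_x^+(a,X,b)=\big(qa,\ Y+(q^{-1}b-qa)\Pi,\ q^{-1}b\big),$$
$$g_x^-(a,X,b)=\big(qa,\ Y-qa\Pi,\ q^{-1}b-Y_{22}\big).$$
Note that $Y_{22}=X_{11}/(q\alpha^2)$. Changing $\nu_x$ replaces $Y$ by $(I+t\mathsf N)Y(I+t\mathsf N)^t$ with $t\ne0$. The fixed vectors of this map are the multiples of $\Pi$, and its fixed linear functionals are the multiples of $Y_{22}$.

*Every nonzero $g^+(0)$-invariant subspace $V$ contains $\mathcal S=\{(0,X,0)\}$.* Suppose not. Since $\mathcal S$ is irreducible, $V$ embeds in $W/\mathcal S$, where the action is $\operatorname{diag}(q,q^{-1})$. So $V$ contains a common eigenvector $(1,X,0)$ or $(0,X,1)$. The middle component of the eigenvector equation reads
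$$Y+c'\Pi=q^{\pm1}X,\qquad c'\ne0,$$
for all $\nu_x\in\operatorname{supp}\rho$. Thus $Y$ does not depend on $\nu_x$, so $Y$ and $X$ are multiples of $\Pi$. Then $Y_{22}=0$ forces $X=Y=0$, contradicting $c'\neq0$.

*Every nonzero $g^-(0)$-invariant subspace $V$ contains the $b$-axis.* Suppose not. Then $V$ embeds in the quotient by that axis, on which the action is that of $g^+(0)$ on $\{b=0\}$. By the previous claim, $V\cap\{a=0\}$ is the graph $b=f(X)$ of a functional on $\mathcal S$. Invariance means
$$f(Y)=q^{-1}f(X)-Y_{22}.$$
The right side does not depend on $\nu_x$, so $f(Y)=c'Y_{22}$ for some $c'$. Then $(c'+1)X_{11}/\alpha^2=c'X_{22}$ for all $X$, which is impossible.

The top exponent is $\lambda_0+2\lambda$ on $\mathcal S$ and $\lambda_0$ on the $b$-axis. Use $g^+$ if $\lambda>0$ and $g^-$ if $\lambda<0$. In both cases (R1) applies with $\Lambda=\gamma_1(0)+|\lambda|$, so (4) holds near $E=0$. Undoing the conjugation gives
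$$R_n(E,s)\le|E|^{-2}e^{-sn/(2m)}\qquad(n\in m\mathbb N)$$
for small $E\ne0$. Apply Proposition 4 with $K=\delta^{-2}$ near zero, and part (d) elsewhere. ∎

### 4.2 The case $\lambda=0$

We first show that irreducibility degenerates only polynomially in $E$.

**Lemma 6.** For each $\varepsilon>0$ there is $K_\varepsilon$ such that
$$\mathbb P\big(Z_{0,n}(\xi)\le K_\varepsilon\log|E|\big)\le\varepsilon$$
for all $\xi$, all $n\ge K_\varepsilon$ and all $0<|E|\le1/K_\varepsilon$.

*Proof.* Let $G$ be a subsequential limit in law of $\widehat T_{0,n}(1)/\|\widehat T_{0,n}(1)\|$. By (R2) and (R4), $G=xy^t$ has rank one, and neither $x$ nor $y$ charges a hyperplane.

Let $G'=x'y'^t$ be an independent copy. Then $G'G=\langle y',x\rangle x'y^t$ charges no hyperplane of $\operatorname{End}W$, because $\langle y',x\rangle\neq0$ almost surely and $x'$ is independent of $y$. So 25 independent copies of $G'G$ almost surely form a basis of $\operatorname{End}W$.

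Now $G'G$ is a limit in law of scalar multiples of $\widehat T_{0,2n}(1)$, and being a basis is an open condition. Hence there is an $m$ with the following property: the determinant $\mathcal D(E)$ of 25 independent copies of $\widehat T_{0,m}(E)$, viewed as vectors in $\operatorname{End}W$, is nonzero at $E=1$ with probability at least $1-\varepsilon^{25}/2$.

This determinant is a polynomial of degree at most $d=50m$. Whenever it is not identically zero, $|\mathcal D(E)|/|E|^{d+1}\to\infty$ as $E\to0$. So for all small $E\neq0$,
$$\mathbb P\big(|\mathcal D(E)|\le|E|^{d+1}\big)\le\varepsilon^{25}.$$

Let $\xi,\xi'$ be unit vectors. If all 25 copies satisfy $|\langle\xi',\widehat T_{0,m}\xi\rangle|\le|E|^{d+2}$, then $|\mathcal D(E)|\le C_m|E|^{d+2}$. By independence, for small $E$,
$$\mathbb P\big(|\langle\xi',\widehat T_{0,m}\xi\rangle|\le|E|^{d+2}\big)\le\varepsilon .$$
Condition on $\widehat T_{m,n}$ and let $\xi'$ be its top right singular vector. With probability at least $1-\varepsilon$,
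$$\|\widehat T_{0,n}\xi\|\ge|E|^{d+2}\|\widehat T_{m,n}\|\ge c_m|E|^{d+2}\|T_{0,n}\|_{HS}.\qquad∎$$

**Proposition 7.** If $\lambda=0$, then for all $\Gamma\ge1$,
$$\mathbb EQ_L(j,k;\{|E|\ge e^{-\Gamma}\})\le C\Gamma^3re^{-cr/\Gamma^2}.$$

*Proof.* Let $\Gamma$ be large and $e^{-\Gamma-1}\le|E|\le e^{-\Gamma}$. Put
$$\ell=\lfloor\Gamma^{5/4}\rfloor,\qquad J=\lceil K\Gamma^{3/4}\rceil,\qquad m=J\ell\sim K\Gamma^2 .$$
The constant $K$ is chosen below. The other constants do not depend on it, though the threshold for $\Gamma$ may. We will find $\theta,c>0$ such that
$$R_m(E,\theta/\sqrt m)\le1-c.\tag{5}$$
Proposition 4 then applies with $\kappa\asymp\Gamma^{-2}$. Summing over the energy shells and using part (d) gives the claim.

The idea is that $Z_{0,m}$ almost dominates a centred martingale of size $\sqrt K\,\Gamma$, while by Lemma 6 it rarely falls below $-C\Gamma$. For large $K$ this forces a positive mean.

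*Step 1: leaving the contracting direction.* Let $\mathcal C=\{\xi:\|(0,X,b)\|\le\varepsilon_0\|\xi\|\}$. Choose $\varepsilon_0\le1/2$ so small that $\|\widehat T_x\xi\|\le|q|^{1/2}\|\xi\|$ on $\mathcal C$ for small $E$. Let $\tau$ be the first $n$ with $\widehat T_{0,n}\xi\notin\mathcal C$. If $\tau\ge n$, then $Z_{0,n}\le-\lambda_0n/2$. So Lemma 6 gives $\mathbb P(\tau\ge C\Gamma)\le1/2$, uniformly in $\xi$. By the Markov property,
$$\mathbb P(\tau>t)\le2e^{-ct/\Gamma}.\tag{6}$$

*Step 2: one block.* Put $\epsilon(\xi)=1$ if $\|X\|\ge|b|$, and $\epsilon(\xi)=-1$ otherwise. Let $\xi\notin\mathcal C$ be a unit vector and $\ell/2\le n\le\ell$. If $\epsilon(\xi)=1$, put
$$h=\log\frac{\|A_{0,n}\|^2\|X\|}{\|A_{0,n}XA_{0,n}^t\|};$$
otherwise put $h=0$. By (R2), $\mathbb P(h>t)\le Ce^{-ct}$. By (2), outside an event of probability $Ce^{-c\Gamma^{3/4}}$, both $h$ and all $|\Phi(x,y)|$ with $0\le x\le y\le n$ are at most $\Gamma/20$. We work outside that event.

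At zero energy,
$$q^n\widehat T_{0,n}(0)\xi=(q^{2n}a,\ A_{0,n}XA_{0,n}^t,\ b),\qquad\|q^nT_{0,n}(0)\|=\|A_{0,n}\|.$$
All subproducts of the $q\widehat T_x(0)$, and of the $qT_x(0)$, have norm at most $Ce^{\Gamma/10}$. So replacing $0$ by $E$ changes either normalized product by at most
$$\sum_{i\ge1}\binom ni(C|E|)^i(Ce^{\Gamma/10})^{i+1}\le e^{-\Gamma/2}.$$
If $\epsilon(\xi)=1$, the middle component above has norm at least $ce^{2\Phi(0,n)-h}\ge ce^{-3\Gamma/20}$. If $\epsilon(\xi)=-1$, then $|b|\ge c$. In both cases the error and the first component are negligible. Hence
$$\widehat T_{0,n}\xi\notin\mathcal C,\qquad Z_{0,n}(\xi)\ge\epsilon(\xi)\Phi(0,n)-h-C\ge-\Gamma.\tag{7}$$

*Step 3: summing the errors.* For arbitrary $\xi$, put $\xi_i=\widehat T_{0,i\ell}\xi$ and
$$\phi_i=\Phi(i\ell,(i+1)\ell)-\mathbb E\Phi(0,\ell),\qquad \delta_i=\big(\epsilon(\xi_i)\phi_i-Z_{i\ell,(i+1)\ell}(\xi_i)\big)_+\le C\ell .$$
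Let $\chi=1+1_{\mathcal C}$. We claim that for a large constant $B$,
$$\mathbb E\big[e^{\delta_0/(B\Gamma)}\chi(\xi_1)\big]\le(1+C/\Gamma)\chi(\xi).\tag{8}$$
Events of probability $Ce^{-c\Gamma^{3/4}}$ are negligible here, since $\delta_0/\Gamma\le C\Gamma^{1/4}$.

If $\xi\notin\mathcal C$, then outside such an event (7) gives $\delta_0\le h+C$ and $\chi(\xi_1)=1$. This proves (8).

If $\xi\in\mathcal C$ and $\tau\le\ell/2$, apply (7) to the block $(\tau,\ell]$, and use (2) to bound $|\phi_0|\le\Gamma$. Outside a negligible event, $\xi_1\notin\mathcal C$ and $\delta_0\le C\tau+2\Gamma$. The latter bound is trivial if $\tau>\ell/2$. By (6), $\mathbb Ee^{2\delta_0/(B\Gamma)}\le2$ for large $B$, and $\mathbb P(\xi_1\in\mathcal C)=o(1)$. Cauchy–Schwarz gives (8).

Iterating (8), the total error $\Delta=\sum_{i<J}\delta_i$ satisfies
$$\mathbb Ee^{\Delta/(B\Gamma)}\le2(1+C/\Gamma)^J\le3.\tag{9}$$

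*Step 4: the gain.* Let $\mathcal M=m^{-1/2}\sum_{i<J}\epsilon(\xi_i)\phi_i$. Then $Z_{0,m}\ge\sqrt m\,\mathcal M-\Delta$. The signs are predictable. So by (2), $\mathcal M$ has mean zero, its variance tends to $\varsigma^2$, and $\mathbb Ee^{t\mathcal M}\le e^{Ct^2}$ for real $t$. Consequently $\mathbb P(\mathcal M\le-c_0)\ge c_0$ for some $c_0>0$ independent of $K$.

By Lemma 6 with $\varepsilon=c_0/2$, for large $K$ the event
$$\mathcal G=\{\mathcal M\le-c_0,\ Z_{0,m}\ge-c_0\sqrt m/2\}$$
has probability at least $c_0/2$. Everywhere,
$$\frac{Z_{0,m}}{\sqrt m}\ge V:=\mathcal M-\frac\Delta{\sqrt m}+\frac{c_0}2\,1_{\mathcal G}.$$
For large $K$, (9) gives $\mathbb EV\ge c_0^2/8$ and $\mathbb Ee^{|V|}\le C$. Thus $\mathbb Ee^{-\theta V}\le1-\theta c_0^2/8+C\theta^2$ for $0<\theta\le1/2$. A small fixed $\theta$ proves (5). ∎

## 5. Zero-energy estimates

### The Green function

Let $p(x,y)=\langle e_1,A_{x,y}e_1\rangle=\alpha^{x-y}\det D_{(x,y]}$, with $p(x,x)=1$. Let $B=(x,z]$ with $p(x,z)\neq0$, and let $i\le i'$ lie in $B$. Cramer's rule gives
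$$D_B^{-1}(i,i')=\frac{p(x,i-1)\,p(i',z)}{\alpha\,p(x,z)},\qquad D_B^{-1}(i',i)=q^{i'-i}D_B^{-1}(i,i').\tag{10}$$
So the blocks of $G_B=M_B^{-1}$ satisfy $\|G_B(i,i')\|=\|G_B(i',i)\|=|D_B^{-1}(i,i')|$.

Call an interval *$h$-regular* if, for all $x\le y\le z$ in it,
$$\Phi(x,z)\ge\Phi(x,y)+\Phi(y,z)-h,\qquad\text{and}\qquad |p(x,z)|\ge e^{\Phi(x,z)-h}\ \text{ whenever }z-x\ge h.$$
By (R2), an interval of length $n$ is $h$-regular except with probability $Cn^3e^{-ch}$. If $[x,z]$ is $h$-regular and $z-x\ge h$, then
$$|D_B^{-1}(i,i')|\le Ce^{3h-\Phi(i,i')},\qquad |D_B^{-1}(i',i)|\le Ce^{3h}|q|^{(i'-i)/2}.\tag{11}$$
The second bound uses $\|A_{i,i'}\|^2\ge|\det A_{i,i'}|=|q|^{i'-i}$.

### Martingale estimates when $\lambda=0$

Let $m^{x,+}$ be the martingale of (R3), started from $e_1$, for the sequence $A_{x+1},A_{x+2},\dots$. Let $m^{x,-}$ be the one for $A_x,A_{x-1},\dots$.

The matrix $A_x^t$ is conjugate to $A_x$ by $\operatorname{diag}(1,-\alpha\beta)$. So reversing the order of a product changes its norm by a bounded factor. By (R2),
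$$|m_n^{x,+}-\Phi(x,x+n)|\le h,\qquad|m_n^{x,-}-\Phi(x-n,x)|\le h\tag{12}$$
except with probability $Ce^{-ch}$.

For large $r$, take $h=C_1\log r$. Let $\Omega_0$ be the event that $[j-r,k+r]$ is $h$-regular, that (12) holds for all its subintervals, and that the same is true after reflection. We fix $C_1\ge3$ so that $\mathbb P(\Omega_0^c)\le r^{-3}$.

**Lemma 8.** Let $m_n$ be any of the martingales $\pm m_n^{x,\pm}$.

(i) Let $H,G\ge1$ and $d\ge0$. The probability that $m_n$ fails to reach $[H,\infty)$ by time $d$ while staying above $-G$ is at most $CH(G^{-1}+(1+d)^{-1/2})$.

(ii) Let $d\ge1$ and $0\le\vartheta\le2/\sqrt d$. With probability at least $c/\sqrt d$,
$$m_n\ge-C\quad\text{and}\quad|m_n-\vartheta n|\le\sqrt d/100+C\qquad\text{for all }n\le d.$$

*Proof.* Let $\tau$ be the exit time from $(-G,H)$. Optional stopping gives
$$\mathbb E\tau\le CGH,\qquad\mathbb P(m_\tau\le-G)\le CH/G,\qquad\mathbb P(m_\tau\ge H)\ge\frac G{G+H+C}.$$
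For the first bound, note that $m_{in_0}^2-i$ is a submartingale for a fixed $n_0$, by (R3). Also, a centred variable in $[-G-C,H+C]$ has second moment at most $(G+C)(H+C)$.

For (i), replace $G$ by $\min(G,\sqrt{1+d})$ and apply Markov's inequality to $\tau$.

For (ii), bounded $d$ is trivial. Otherwise take $G=1$ and $H=\eta\sqrt d$, with a small fixed $\eta\le10^{-3}$. Then
$$\mathbb P(m_\tau\ge H,\ \tau\le\eta d)\ge\frac1{2\eta\sqrt d}-\frac C{\sqrt d}\ge\frac1{\sqrt d}.$$
By the strong Markov property and the invariance principle, with conditional probability at least $c$ we have $|m_{\tau+n}-m_\tau-\vartheta n|\le\eta\sqrt d$ for all $n\le d$. These two events imply the claim. ∎

## 6. The upper bounds

We may assume that $r$ is large. Put $\mu(y)=\|P_y1_{[-\delta,\delta]}(M_L)\|\le1$. Then
$$Q_L(j,k)\le Q_L(j,k;\{|E|\ge\delta\})+\mu(j)\mu(k).\tag{13}$$
To bound $\mu(y)$, it suffices to bound $\|\psi(y)\|$ for all $\psi=(u,v)$ with $\|\psi\|\le1$ and $\|M_L\psi\|\le\delta$. Extend such a $\psi$ by zero outside $[1,L]$. Since $\mathbf u_i=A_i\mathbf u_{i-1}-(Du)(i)e_1$,
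$$|u(y)|\le C\|A_{x,y}\|+\delta\sum_{x<i\le y}\|A_{i,y}\|\qquad(0\le x\le y).\tag{14}$$
For $y\in B=(x,z]\subset[1,L]$, inverting $D_B$ gives
$$|u(y)|\le C|D_B^{-1}(y,x+1)|1_{x>0}+C|D_B^{-1}(y,z)|1_{z<L}+\delta\sum_{i\in B}|D_B^{-1}(y,i)|.\tag{15}$$
The bounds for $v$ follow by reflection.

If $\lambda\ne0$, take $\delta=e^{-\varepsilon r}$ with $\varepsilon=\min(c_1/4,|\lambda|,1)$. By Proposition 5, the first term of (13) has expectation at most $Ce^{-cr}$.

**Case $\lambda>0$.** Take $B=[1,L]\cap[j-r,j+r]$ and $h=\varepsilon r/8$. By (2) and (11), except with probability $Ce^{-cr}$,
$$\|G_B(i,i')\|\le Ce^{4h-\lambda|i-i'|}\qquad(i,i'\in B).$$
Then (15) gives $\mu(j)\le Ce^{4h}(e^{-\lambda r}+\delta)\le Ce^{-cr}$. This proves (a).

**Case $\lambda<0$.** By (2), there is $s\in(0,1)$ with
$$\mathbb E\|A_{0,n}\|^s\le Ce^{-cn}.\tag{16}$$
Using (14) with $x=0$, and its reflection,
$$\mathbb E\mu(y)\le\mathbb E\mu(y)^s\le C\big(e^{-cy}+e^{-c(L-y)}+\delta^s\big).$$
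We have $L-j\ge r$, $k\ge r$ and $\max(j,L-k)\ge(L-r)/2$. Taking the better of $y=j$ and $y=k$ proves the upper bound in (b).

**Case $\lambda=0$.** Take $\delta=e^{-\Gamma}$ with $\Gamma=c_2\sqrt{r/\log r}$. For small $c_2$, Proposition 7 bounds the expectation of the first term of (13) by $Cr^{-3}$.

Let $h=C_1\log r$ and $H=C_2h$, with $C_2$ large. For $y\in\{j,k\}$ put
$$d_-=\min(y,\lfloor r/3\rfloor),\qquad d_+=\min(L-y,\lfloor r/3\rfloor).$$
On $\Omega_0$, each of the following events forces $|u(y)|\le r^{-3}$.

- The martingale $m^{y,-}$ reaches $(-\infty,-H]$ at a time $n\le d_-$ while staying below $\Gamma/2$. Then (14) with $x=y-n$ gives $|u(y)|\le Ce^{h-H}+re^{h-\Gamma/2}$.
- The martingale $m^{y,+}$ reaches $[H,\infty)$ at a time $n\le d_+$ while staying above $-\Gamma/2$. Then $n\ge h$, because the increments are bounded. With $B=(\max(0,y-r),y+n]$, (11) and (15) give $|u(y)|\le Ce^{4h}(|q|^{r/2}+e^{-H}+re^{-\Gamma/2})$.

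These two events are independent. By Lemma 8(i), the probability that both fail is at most
$$C(\log r)^3\big[(1+d_-)(1+d_+)\big]^{-1/2}.$$
The same bound holds for $v(y)$. The failure events at $j$ and at $k$ involve disjoint sets of variables. Hence
$$\mathbb E[\mu(j)\mu(k)]\le Cr^{-3}+Cw(\log r)^6.$$
Since $w\ge r^{-2}$, this proves the upper bound in (c).

For the last assertion of (c), use $P_jP_k^*=0$ and $|e^{-itE}-1|\le|tE|$ to get
$$U_L(j,k;t)\le te^{-\Gamma}+2Q_L(j,k;\{|E|\ge e^{-\Gamma}\}).$$
Then apply Proposition 7 with $\Gamma=2c_N\sqrt{r/\log r}$ and $c_N$ small.

All the upper bounds pass to $\mathbb Z$. Indeed, it suffices to consider continuous $f$, for which $f(M_{[-L,L]})\to f(M)$ strongly, and Fatou's lemma applies.

## 7. The lower bounds

In this section $M$ and $U$ refer to the ambient interval, which is $[1,L]$ or $\mathbb Z$.

**Lemma 9.** Let $B\ni j,k$ be a finite subinterval such that $G=M_B^{-1}$ exists, and let $\theta=\|G(j,k)\|/\|G\|>0$. Let $\partial B$ be the set of endpoints of $B$ that are not endpoints of the ambient interval. Then
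$$U(j,k;t)\ge\frac{\theta^2}4-e^{-\theta t/(2\|G\|)}-C\sum_{z\in\partial B}\Big(\|G(j,z)\|+\frac{\|G^2P_z^*\|}{\|G\|}\Big).$$

*Proof.* Put $\eta=\theta/(2\|G\|)$, $\mathcal R=(M-i\eta)^{-1}$ and $\mathcal R_B=(M_B-i\eta)^{-1}$. Since $\mathcal R=i\int_0^\infty e^{-\eta t'}e^{-it'M}dt'$,
$$\eta\|\mathcal R(j,k)\|\le U(j,k;t)+e^{-\eta t}.$$
We have $\mathcal R_B=G+i\eta\mathcal R_BG$, and $\|\mathcal R_B\phi\|\le\|G\phi\|$ for every $\phi$. Hence
$$\eta\|\mathcal R_B(j,k)\|\ge\theta^2/4,\qquad\|\mathcal R_B(j,z)\|\le\|G(j,z)\|+\eta\|G^2P_z^*\|.$$
Finally, the resolvent identity and $\eta\|\mathcal R\|\le1$ give
$$\eta\|\mathcal R(j,k)-\mathcal R_B(j,k)\|\le C\sum_{z\in\partial B}\|\mathcal R_B(j,z)\|.\qquad∎$$

### The case $\lambda<0$

Take $B=[1,L]$, $j=1$ and $k=L$, so that $\partial B=\emptyset$. By (R2), $p(0,L)\ne0$ with probability tending to one. By (10),
$$\theta^{-1}\le2\sum_{i=1}^L\|A_{0,i-1}\|\ \sum_{i'=1}^L\|A_{i',L}\|.$$
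By (16), both sums are tight as $L\to\infty$. So for large $L$ we have $\theta\ge c$ with probability at least $1/2$. Lemma 9 with $t=\infty$ completes (b).

### The case $\lambda=0$

Let $r$ be large, and put
$$h=C_1\log r,\qquad\ell=\lceil(\log r)^3\rceil,\qquad k'=k-1,\qquad y=\lfloor(j+k)/2\rfloor.$$
Note that $\sqrt\ell\gg h$. Let $B=(x_0,x_1]$ be the intersection of $(j-r,k'+r]$ with the ambient interval. We construct an event on which the walk $\Phi$ has a peak at $j$ and a valley at $k$.

*Step 1: away from $j$ and $k$.* Impose the event of Lemma 8(ii) on each nonempty interval in the table, with $d$ equal to its length.

| interval | martingale | slope $\vartheta$ |
|---|---|---|
| $(x_0,j-\ell]$ | $m^{j-\ell,-}$ | $2/\sqrt r$ |
| $(j+\ell,y]$ | $-m^{j+\ell,+}$ | $1/\sqrt r$ |
| $(y,k'-\ell]$ | $-m^{k'-\ell,-}$ | $1/\sqrt r$ |
| $(k'+\ell,x_1]$ | $m^{k'+\ell,+}$ | $2/\sqrt r$ |

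These events are independent, so their joint probability is at least $cw$.

*Step 2: near $j$ and $k$.* Condition on all variables outside $(j-\ell,j+\ell]$ and $(k'-\ell,k'+\ell]$. Put $x_*=\max(x_0,j-\ell)$. We claim that the following hold together with conditional probability at least $c/\ell$:
$$|p(x_0,i-1)|\le\ell^C|p(x_0,j-1)|\qquad(i\in B,\ |i-j|\le\ell),\tag{17}$$
$$\begin{aligned}&\Phi(j,i)\le h\quad(j\le i\le j+\ell),&&\Phi(j,j+\ell)\le-\sqrt\ell/2,\\&\Phi(i,j)\ge-h\quad(x_*\le i\le j),&&\Phi(j-\ell,j)\ge\sqrt\ell/2\ \text{ if }x_*=j-\ell.\end{aligned}\tag{18}$$

To see this, impose Lemma 8(ii) with slope $\ell^{-1/2}$ on $-m^{j,+}$ for $\ell$ steps. Impose it also on $m^{j-2,-}$ for $j-2-x_*$ steps, if that number is positive. This has probability at least $c/\ell$.

By (12) and (R2), except with probability $\ell^{-2}$, these martingales stay within $C\log\ell$ of the corresponding values of $\Phi$, and
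$$\|A_{x_0,j-2}e_1\|\ge\ell^{-C}\|A_{i,j-2}\|\,\|A_{x_0,i}e_1\|\qquad(x_*\le i\le j-2).$$
This gives (18). It also gives $\|A_{x_0,i}e_1\|\le\ell^C\|A_{x_0,j-2}e_1\|$ for all $i\ge x_0$ with $|i-j|\le\ell+1$.

None of the imposed events involves $\nu_{j-1}$. Writing $A_{x_0,j-2}e_1=(z_1,z_2)$, we have
$$p(x_0,j-1)=\nu_{j-1}z_1/\alpha-\beta z_2.$$
Since $\rho$ is not a point mass, this has modulus at least $c\|(z_1,z_2)\|$ with probability at least $c$. That proves (17). If $x_0=j-1$, then $p(x_0,j-1)=1$ and only the conditions on $m^{j,+}$ are needed.

Impose also the reflected event at $k$, which is conditionally independent of the event at $j$. Intersect these with the events of Step 1 and with $\Omega_0$. The resulting event has probability at least
$$cw\ell^{-2}-r^{-3}\ge c'w\ell^{-2}.\tag{19}$$
We work on it from now on.

*Step 3: the block $G(j,k)$ is nearly maximal.* Put $V(x)=\Phi(j,x)$ for $x\ge j$, and $V(x)=-\Phi(x,j)$ for $x\le j$. By regularity, $|\Phi(x,z)-V(z)+V(x)|\le h$.

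Let $f$ be the continuous function with $f(j)=0$, slope $-1/\sqrt r$ on $[j,k]$, and slope $2/\sqrt r$ elsewhere. Steps 1 and 2 give, on $B$:

- $|V-f|\le\sqrt r/25$;
- for $x\le y$, $V(x)\le Ch$, and $V(x)\le-\sqrt\ell/3$ if also $|x-j|>\ell$;
- for $x\ge y$, $V(x)\ge V(k)-Ch$, and $V(x)\ge V(k)+\sqrt\ell/3$ if also $|x-k|>\ell$.

By (11), for $i\le i'$,
$$\|G(i,i')\|\le Ce^{4h+V(i)-V(i')}\le e^{f(i)-f(i')+0.1\sqrt r}.\tag{20}$$

Next, $|p(x_0,j-1)|\ge e^{\Phi(x_0,j-1)-Ch}$. This follows from regularity if $j-1-x_0\ge h$, and from (17) with $i=x_0+1$ otherwise. The analogous bound holds for $p(k,x_1)$. So (10) gives
$$\|G(j,k)\|\ge e^{-V(k)-Ch}\ge e^{0.9\sqrt r}.\tag{21}$$

We now bound the ratio $\|G(i,i')\|/\|G(j,k)\|$ for $i\le i'$.

- If $|i-j|\le\ell$ and $|i'-k|\le\ell$, it is at most $\ell^C$, by (10), (17) and the reflection of (17).
- For the other pairs with $i\le y\le i'$, it is at most $e^{Ch-\sqrt\ell/3}$, by (20) and (21).
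- For the remaining pairs, $f(i)-f(i')\le\sqrt r/2+1$, so it is at most $e^{-0.2\sqrt r}$.

Summing over all pairs gives $\theta\ge\ell^{-C}$. By (20), also $\|G\|\le Cre^{1.1\sqrt r}$.

*Step 4: boundary terms.* Suppose the right endpoint $z$ of $B$ lies in $\partial B$. Then $f(z)\ge\sqrt r-1$. If $f(i)\le0$, and in particular if $i=j$, then (20) gives $\|G(i,z)\|\le Ce^{-0.9\sqrt r}$. If $f(i)>0$, then (20) bounds every block in row or column $i$ by $e^{0.1\sqrt r}$. Therefore
$$\|G^2P_z^*\|\le\sum_i\|GP_i^*\|\,\|G(i,z)\|\le Cr^2\big(\|G\|e^{-0.9\sqrt r}+e^{0.2\sqrt r}\big)\le\|G\|e^{-\sqrt r/2}.$$
The left endpoint is treated in the same way, splitting according to whether $f(i)\ge-\sqrt r$.

Lemma 9 now gives $U(j,k;e^{2\sqrt r})\ge\ell^{-C}$ on our event. Together with (19), this proves the lower bound in (c) and completes the proof of Theorem 1. ∎

## 8. Proof of the corollaries

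*Corollary 2.* By [HSS, Theorem 3.2], a bound $\mathbb EU_L(j,k)\le Ce^{-c|j-k|}$, uniform in $L$, implies the stated Lieb–Robinson bound. So the case $\lambda>0$ follows from Theorem 1(a).

For the converse, let $c_k$ be the Jordan–Wigner fermions; $c_1$ is supported at site 1. By [CS, §7],
$$\tau_t(c_1)=\sum_k(a_kc_k+b_kc_k^*),$$
where $(a_k,b_k)$ is the first row of $P_1e^{-2itM_L}P_k^*$ in the original basis. The second row is $(\bar b_k,\bar a_k)$, because $M_L$ is real and anticommutes with $\sigma^x$.

The operator $\sigma_L^z$ commutes with $c_k$ for $k<L$ and anticommutes with $c_L$. Hence
$$\|[\tau_t(c_1),\sigma_L^z]\|=2\max(|a_L|,|b_L|)\ge\|P_1e^{-2itM_L}P_L^*\|.$$
For large $L$, the expected supremum over $t$ is at least $c$ if $\lambda<0$, and at least $L^{-1}(\log L)^{-C}$ if $\lambda=0$. So the bound fails in both cases. ∎

*Corollary 3.* For $s<1$, sum the upper bound in (c). For $s>1$, sum the lower bound over $C\le|k|\le(\log t)^2/4$. For the matching upper bound, fix $\varepsilon>0$. Use the bound $C|k|^{-2}\log^6|k|$ for $C\le|k|\le(\log t)^{2+\varepsilon}$, and the last assertion of (c) with $N>s+1$ for larger $|k|$. ∎
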